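\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Em}{\mathcal{E}^{\mathrm{mod}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\title[Resonance expansion in the De Sitter--Schwarzschild metric]{An elementary proof of the resonance expansion for waves in the De~Sitter--Schwarzschild metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bony and H\"afner which expands waves on the De Sitter--Schwarzschild background in resonances, with a loss of angular derivatives only. Each spherical harmonic is written as a first order system on a compact interval, in which the large angular parameter multiplies a constant antisymmetric matrix. One integration by parts and a compactness argument then bound the resolvent in all frequency regimes at once. Neither microlocal analysis nor earlier results on the position of the resonances are used.
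\end{abstract}

\maketitle

\section{Introduction}

The late behaviour of a wave outside a De Sitter--Schwarzschild black hole is governed by a discrete set of complex frequencies, called resonances or quasinormal modes. Bony and H\"afner \cite{BH} proved that, locally in space, the wave is an absolutely convergent sum over these frequencies, up to an error with any prescribed exponential decay. Expansions of this kind go back to Lax--Phillips \cite{LP} and Va\u{\i}nberg \cite{Vai} in non-trapping situations. Here light rays are trapped on the photon sphere. As a result the sum is in general infinite, and some angular derivatives are lost. The aim of this paper is to prove the theorem of \cite{BH} by elementary means.

The original proof starts from the description of the resonances by S\'a Barreto and Zworski \cite{SZ}. It divides the frequency plane into four zones, which are treated with the theorem of Mazzeo--Melrose \cite{MM}, with Zworski's complex scaling with a large parameter \cite{Zw}, with a barrier top estimate of Bony--Michel \cite{BM} and a semiclassical maximum principle, and with Mourre theory and the non-trapping estimates of Martinez \cite{Mar}. Dyatlov \cite{Dy2} obtained an expansion for slowly rotating black holes, with a loss of derivatives in all directions, from microlocal normal forms and exact WKB constructions. The resonances themselves have been described more finely by Hitrik and Zworski \cite{HZ} using analytic microlocal analysis. Exponential decay alone has several other proofs, see \cite{MSV,Dy1,Vas}. The most elementary one we know is due to Mavrogiannis \cite{Mav}, who combines the Morawetz estimate of Dafermos--Rodnianski \cite{DR1} with a commutation first found by Holzegel--Kauffman \cite{HK}. It does not give the expansion.

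We recall the setting of \cite{BH}. The metric is
\[
\alpha^{2}dt^{2}-\alpha^{-2}dr^{2}-r^{2}|d\omega|^{2},\qquad \alpha^{2}=1-\frac{2M}{r}-\frac{\Lambda r^{2}}{3},
\]
on $\R_t\times\,]r_-,r_+[\,\times\Sp^2_\omega$, where $M>0$, $0<9\Lambda M^2<1$ and $r_-<3M<r_+$ are the positive zeros of $\alpha^2$. Define $x\in\R$ by $dx=\alpha^{-2}dr$, with $x=0$ at $r=3M$. After multiplication of the unknown by $r$, the wave equation becomes $(\partial_t^2+P)\phi=0$ on $\R_t\times\R_x\times\Sp^2$, with
\begin{equation}\label{P}
P=-r^{-1}\partial_x r^2\partial_x r^{-1}-V\Delta_\omega=-\partial_x^2+V\big(-\Delta_\omega+r\,\partial_r(\alpha^2)\big),\qquad V=\frac{\alpha^2}{r^2}.
\end{equation}
We write $(\phi,\partial_t\phi)(t)=e^{-itL}u$ for the solution with data $u=(u_1,u_2)$, so that $L=\left(\begin{smallmatrix}0&i\\-iP&0\end{smallmatrix}\right)$. The space $\Em$ is the completion of $C_0^\infty(\R\times\Sp^2)^2$ for the norm
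\begin{equation}\label{norm}
\|u\|^2_{\Em}=\|u_2\|^2+\langle Pu_1,u_1\rangle+\int_0^1\!\int_{\Sp^2}|u_1|^2\,d\omega\,dx .
\end{equation}
The first two terms are taken in $L^2(dx\,d\omega)$ and their sum is the conserved energy.

For $\chi\in C_0^\infty(\R)$, the operator $\widehat R_\chi(\lambda)=\chi(L-\lambda)^{-1}\chi$ extends meromorphically from $\im\lambda>0$ to $\C$, see \cite{MM,SZ,BH}. This fact serves only to state the theorem, since the proof constructs the extension again on each spherical harmonic. The poles, as $\chi$ varies, form the set $\Res P$ of resonances. For $\lambda_j\in\Res P$, let $m(\lambda_j)+1$ be the order of the pole and put
\begin{equation}\label{pi}
\pi^\chi_{j,n}=\frac{-1}{2\pi i}\oint\frac{(-i)^n}{n!}\widehat R_\chi(\lambda)(\lambda-\lambda_j)^n\,d\lambda ,
\end{equation}
where the integral is over a small circle around $\lambda_j$. The following statement contains Theorem~1.3 of \cite{BH}.

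\begin{theorem}\label{main}
Let $\chi\in C_0^\infty(\R)$.

$(i)$ Let $\mu>0$ and assume that no resonance lies on the line $\im\lambda=-\mu$. There is $\sigma>0$ such that, for $t\ge0$ and $\langle-\Delta_\omega\rangle^\sigma u\in\Em$,
\begin{gather}
\chi e^{-itL}\chi u=\sum_{\substack{\lambda_j\in\Res P\\ \im\lambda_j>-\mu}}\ \sum_{n=0}^{m(\lambda_j)}e^{-i\lambda_jt}t^n\pi^\chi_{j,n}u+E_1(t)u,\label{exp1}\\
\|E_1(t)u\|_{\Em}\lesssim e^{-\mu t}\|\langle-\Delta_\omega\rangle^\sigma u\|_{\Em}.\label{err1}
\end{gather}
The series converges absolutely:
\begin{equation}\label{sum}
\sum_{\substack{\lambda_j\in\Res P\\ \im\lambda_j>-\mu}}\ \sum_{n=0}^{m(\lambda_j)}\big\|\pi^\chi_{j,n}\langle-\Delta_\omega\rangle^{-\sigma}\big\|_{\mathcal L(\Em)}<\infty .
\end{equation}

$(ii)$ There is $\varepsilon>0$ for which the following holds. Let $g$ be a positive continuous function on $[0,+\infty[$ which decreases to $0$ and satisfies $g(\xi)\ge1/\xi$ for large $\xi$. Then, for $t\ge0$ and $g(-\Delta_\omega)^{-1}u\in\Em$,
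\begin{gather}
\chi e^{-itL}\chi u=\gamma\begin{pmatrix}r\chi\,\langle r,\chi u_2\rangle\\0\end{pmatrix}+E_2(t)u,\label{exp2}\\
\|E_2(t)u\|_{\Em}\lesssim g(e^{\varepsilon t})\,\|g(-\Delta_\omega)^{-1}u\|_{\Em}.\label{err2}
\end{gather}
Here $\langle r,\chi u_2\rangle=\iint r\chi u_2\,dx\,d\omega$ and $\gamma=\big(4\pi(r_-^2+r_+^2)\big)^{-1}$.
\end{theorem}

\begin{remark}
a) In \cite{BH}, $\mu$ must also avoid a discrete set related to the lines on which the resonances accumulate. We do not need this restriction.

b) In \cite{BH}, $\gamma$ is defined by the residue of the resolvent at $0$. Its value agrees with the one in \cite{Dy1}.

c) The proof shows that the resonances of high angular momentum in a strip are simple and lie close to a lattice. We do not prove that every lattice point is approached, as is done in \cite{SZ}, nor the logarithmic resolvent bound of \cite[Theorem 2.1]{BH}. Theorem \ref{main} requires neither.
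\end{remark}

Several ingredients of the proof are borrowed. Our time function is the one used by Mavrogiannis \cite{Mav}, and it corresponds to the phase in the ansatz of Dolan and Ottewill \cite{DO}. The idea of viewing resonances as eigenvalues on a Sobolev space of high order, on slices which reach the horizons, is due to Vasy \cite{Vas} and Warnick \cite{Wa}. We follow the semigroup version of \cite{Wa}, which rests on the red-shift commutation of Dafermos and Rodnianski \cite{DR2}. Resolvent bounds are often proved by contradiction, see \cite{Bu}, and our use of a uniform inequality with compact remainder is in the spirit of Keller and Liverani \cite{KL}. Waiting for the singularities to leave is the device of \cite{LP,Vai}. The integration by parts at zero frequency and the last step in the proof of $(ii)$ are as in \cite{BH}.

What we add is the first order system \eqref{A}. For this system the red-shift estimate holds on the whole slice, photon sphere included, and does not see the angular momentum. Section \ref{s2} deduces from it the resolvent bound and the information on the resonances, and Section \ref{s3} returns to the wave equation. Beyond basic analysis, we use only the analytic Fredholm theorem and three textbook facts on semigroups, all recalled in Section \ref{s21}.

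\section{Estimate for the resolvent on a compact interval}\label{s2}

We introduce
\[
\Omega=\frac{\sqrt{1-9\Lambda M^2}}{3\sqrt3\,M},\qquad
s=\frac1{\Omega^2}\Big(\frac1{3M}-\frac1r\Big),\qquad
y=\frac{(1-3M/r)\sqrt{1+6M/r}}{\sqrt{1-9\Lambda M^2}} .
\]
As $r$ runs over $[r_-,r_+]$, the variable $s$ runs over a compact interval $I=[s_-,s_+]$ with $s_-<0<s_+$. We regard $r$ and $y$ as smooth functions on $I$, and a prime denotes $\partial_s$. The identity $(1-3M/r)^2(1+6M/r)=1-27M^2/r^2+54M^3/r^3$ gives
\begin{equation}\label{y}
V=\Omega^2(1-y^2),\qquad \frac{ds}{dx}=1-y^2,\qquad y'=\Big(\frac{1-9\Lambda M^2}{r(r+6M)}\Big)^{1/2}>0 .
\end{equation}
In particular $y(s_\pm)=\pm1$, $y(0)=0$ and $y'(0)=\Omega$. On a spherical harmonic of degree $\ell\in\N_0$, the operator $P$ acts as
\[
P_\ell=-\partial_x^2+(1-y^2)(k^2+q),\qquad k=\Omega\big(\ell+\tfrac12\big),\qquad q=\Omega^2\big(r\,\partial_r(\alpha^2)-\tfrac14\big)\in C^\infty(I).
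\]
The letter $k$ always has this meaning. Note that $k\ge\Omega/2$. All implicit constants below are independent of $\ell$.

We change the time variable to
\[
\tau=t-h(x),\qquad h(x)=\int_0^x y\,dx .
\]
By \eqref{y}, $x\mp h=\int_0^s(1\pm y)^{-1}ds$ is a smooth function of $s$ up to $s_\pm$, and
\begin{equation}\label{h}
h\ge0,\qquad 0\le|x|-h\le|I| .
\end{equation}
In the coordinates $(\tau,s)$ we have $\partial_t\pm\partial_x=(1\mp y)X_\pm$, with $X_\pm=\partial_\tau+(y\pm1)\partial_s$. Since $[X_-,1-y]=(1-y)y'$, it follows that
\[
\partial_t^2+P_\ell=(1-y^2)\big((X_-+y')X_++k^2+q\big).
\]
Hence $(\partial_t^2+P_\ell)\phi=0$ if and only if $U=(\phi,k^{-1}X_+\phi)$ solves
\begin{equation}\label{A}
\partial_\tau U+A_\ell U=0,\qquad A_\ell=(y+S)\partial_s+kJ+Q_\ell ,
\end{equation}
where
\[
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
Q_\ell=\begin{pmatrix}0&0\\q/k&y'\end{pmatrix}.
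\]
The matrix $Q_\ell$ and all its derivatives are bounded uniformly in $\ell$.

In this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(I,ds)$. We give $H^N=H^N(I;\C^2)$ the Hilbert norm $\|U\|_N^2=\|\partial_s^NU\|^2+\|U\|^2$. No boundary condition is imposed. Finally we put $\zeta_j=\Omega(j+\frac12)$ for $j\in\N_0$.

\begin{theorem}\label{res}
Let $\mu>0$. There is an integer $N\ge2$ such that the closure in $H^N$ of $A_\ell$, initially defined on $C^\infty(I;\C^2)$, has the following properties.

$i)$ $-A_\ell$ generates a strongly continuous semigroup, and $\|e^{-\tau A_\ell}\|_{\mathcal L(H^N)}\le e^{C_0\tau}$ with $C_0>0$ independent of $\ell$. In $\re z<\mu+1$, the spectrum of $A_\ell$ consists of isolated eigenvalues of finite algebraic multiplicity.

$ii)$ Let $\nu\in\,]\mu,\mu+1[$ and $\delta\in\,]0,\Omega/4[$ satisfy $|\nu-\zeta_j|>\delta$ for all $j$. For $\zeta_j<\nu$, let $D^\pm_{\ell,j}$ be the open disc with centre $\zeta_j\pm ik$ and radius $\delta$. There is $K>0$ such that $A_\ell-z$ is invertible and
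\begin{equation}\label{bound}
\|(A_\ell-z)^{-1}\|_{\mathcal L(H^N)}\le K
\end{equation}
whenever $\re z\le\nu$, $\ell+|z|\ge K$ and $z$ is in none of the $D^\pm_{\ell,j}$. For $\ell\ge K$, each $D^\pm_{\ell,j}$ contains at most one eigenvalue of $A_\ell$, counted with algebraic multiplicity.

$iii)$ If $A_\ell U=zU$ with $U\ne0$ and $\re z\le0$, then $z=0$, $\ell=0$ and $U_1$ is a nonzero multiple of $r$.
\end{theorem}

The spectral parameters are related by $z=i\lambda$, so the discs correspond to the familiar frequencies $\lambda=\Omega\big(\pm(\ell+\frac12)-i(j+\frac12)\big)$. The three parts are proved in the next three subsections.

\subsection{Energy estimate.}\label{s21}

Let $\beta$ be a bound for the matrix norm of $Q_\ell(s)$, for all $\ell$ and $s$. We fix $N\ge2$ such that
\begin{equation}\label{N}
\big(N-\tfrac12\big)\min_I y'\ge\beta+\mu+3 .
\end{equation}

\begin{lemma}\label{energy}
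There is $C_0>0$ such that, for all $\ell$ and all $U\in C^\infty(I;\C^2)$,
\begin{equation}\label{gard}
\re\langle A_\ell U,U\rangle_N\ge(\mu+2)\|U\|_N^2-C_0\|U\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $w=\partial_s^NU$. As $S$ and $kJ$ are constant, Leibniz's rule gives
\[
\partial_s^NA_\ell U=(y+S)w'+Ny'w+kJw+Q_\ell w+\CO_{L^2}\big(\|U\|_{N-1}\big),
\]
uniformly in $\ell$. We have $\re\langle Jw,w\rangle=0$ and, since $y(s_\pm)=\pm1$,
\[
\re\langle(y+S)w',w\rangle=|w_1(s_+)|^2+|w_2(s_-)|^2-\frac12\int_Iy'|w|^2\,ds .
\]
Therefore \eqref{N} implies
\[
\re\langle\partial_s^NA_\ell U,w\rangle\ge(\mu+3)\|w\|^2-C\|U\|_{N-1}\|w\|\ge(\mu+2)\|w\|^2-C'\|U\|^2 ,
\]
where we have used the interpolation inequality $\|U\|_{N-1}\le\epsilon\|w\|+C_\epsilon\|U\|$. The same two identities, with $U$ in place of $w$, give $\re\langle A_\ell U,U\rangle\ge-C\|U\|^2$. Adding the two bounds proves \eqref{gard}.
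\end{proof}

We use three facts about a strongly continuous semigroup $e^{-\tau A}$, see \cite[II.1.7, III.1.3 and II.1.10]{EN}. A dense subspace which is contained in the domain of $A$ and invariant under the semigroup is a core. A bounded perturbation of $-A$ is again a generator. If $\|e^{-\tau A}\|\le e^{-c\tau}$ with $c\in\R$, then $(A-z)^{-1}=\int_0^\infty e^{z\tau}e^{-\tau A}d\tau$ exists for $\re z<c$. We also use the analytic Fredholm theorem \cite[Theorem C.8]{DZ}: if $G(z)$ is a holomorphic family of compact operators on a connected open set and $1-G(z)$ is invertible at one point, then $(1-G(z))^{-1}$ is meromorphic with polar parts of finite rank.

\begin{proof}[Proof of Theorem \ref{res} $i)$]
At each end of $I$, the vector fields $-(y\pm1)\partial_s$ vanish or point into $I$. Their flows $\Psi^\pm_\tau$ therefore map $I$ diffeomorphically onto subintervals of $I$ for $\tau\ge0$. The maps $U\mapsto(U_1\circ\Psi^+_\tau,U_2\circ\Psi^-_\tau)$ form a strongly continuous semigroup on $H^N$ which preserves $C^\infty(I;\C^2)$. Its generator is thus the closure of $-(y+S)\partial_s$, whose domain we call $\CD$. The other terms of $A_\ell$ are bounded on $H^N$. Hence $-A_\ell$ is a generator with domain $\CD$, and \eqref{gard} extends to $\CD$. Differentiating $\|e^{-\tau A_\ell}U\|_N^2$ for $U\in\CD$ gives the bound $e^{C_0\tau}$.

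Define $G\in\mathcal L(H^N)$ by $\langle GU,W\rangle_N=C_0\langle U,W\rangle$. It is compact by Rellich's theorem. By \eqref{gard}, $\|e^{-\tau(A_\ell+G)}\|_{\mathcal L(H^N)}\le e^{-(\mu+2)\tau}$. Thus $A_\ell+G-z$ is invertible for $\re z<\mu+2$, and
\[
A_\ell-z=\big(1-G(A_\ell+G-z)^{-1}\big)(A_\ell+G-z).
\]
The left hand side is invertible for $\re z<-C_0$, and the analytic Fredholm theorem completes the proof.
\end{proof}

Applying \eqref{gard} to $\re\langle(A_\ell-z)U,U\rangle_N$, we also obtain
\begin{equation}\label{apriori}
\|U\|_N\le\|(A_\ell-z)U\|_N+C_0\|U\|\qquad\text{for }U\in\CD,\ \re z\le\mu+1 .
\end{equation}

\subsection{Estimate for large values of $\ell+|z|$.}

We have to remove the last term of \eqref{apriori}. The vectors $e_\pm=(1,\mp i)/\sqrt2$ form an orthonormal basis of $\C^2$ with $Je_\pm=\pm ie_\pm$ and $Se_\pm=e_\mp$. Write $U=U^+e_++U^-e_-$. The diagonal part of $Q_\ell$ is $\frac12y'(1-S)$, so the equation $(A_\ell-z)U=F$ reads
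\begin{equation}\label{proj}
(B\pm ik-z)U^\pm+\big(\partial_s-\tfrac12y'\big)U^\mp=F^\pm+\CO_{L^2}\big(k^{-1}\|U\|\big),\qquad B=y\partial_s+\tfrac12y' .
\end{equation}
As in the nonrelativistic limit of the Dirac equation, one component becomes negligible when $k\to\infty$, and only the transport operator $B$ remains.

\begin{lemma}\label{transport}
Let $\re\zeta\le\mu+1$, and let $f\in H^N(I)$ be a nonzero solution of $(B-\zeta)f=0$. Then $\zeta=\zeta_j$ for some $j$. If moreover $\widetilde f\in H^N(I)$ and $(B-\zeta)\widetilde f=af$ with $a\in\C$, then $a=0$ and $\widetilde f\in\C f$.
\end{lemma}

\begin{proof}
Put $p=\zeta/\Omega-\frac12$. By \eqref{N} and $y'(0)=\Omega$, we have $\re p<N-1$. The function $(\zeta-y'/2)/y-p/s$ is smooth on $I$. If $\theta$ is the exponential of one of its primitives, then
\[
(B-\zeta)(\theta\psi)=\theta\,\frac ys\,(s\psi'-p\psi).
\]
Thus $\psi=f/\theta$ is a multiple of $|s|^p$ on each side of $0$. Its derivative of order $N-1$ is continuous on $I$ and is a multiple of $|s|^{p-N+1}$ on each side, so it vanishes. Hence $\psi$ is a polynomial, which forces $\psi=cs^j$ with $c\ne0$ and $p=j\in\{0,\dots,N-2\}$. This proves that $\zeta=\zeta_j$ and that the kernel is $\C f$.

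Next, $\widetilde\psi=\widetilde f/\theta\in C^{j+1}(I)$ satisfies $s\widetilde\psi'-j\widetilde\psi=ac\,s^{j+1}/y$. The coefficient of $s^j$ in the Taylor expansion at $0$ is zero on the left and $ac/\Omega$ on the right. So $a=0$.
\end{proof}

\begin{lemma}\label{limit}
Let $\re z_n\le\mu+1$, $\im z_n\ge0$ and $\ell_n+|z_n|\to\infty$. Assume that $U_n\in\CD$ is bounded in $L^2$ and that $F_n=(A_{\ell_n}-z_n)U_n$ is bounded in $H^N$. Then, along a subsequence, $U_n\to fe_+$ and $F_n\to F$ in $H^{N-1}$, with $f\in H^N(I)$. Along this subsequence:

a) if $f\ne0$, then $z_n-ik_n$ is bounded;

b) if $z_n-ik_n\to\zeta$, then $(B-\zeta)f=F^+$.
\end{lemma}

\begin{proof}
By \eqref{apriori}, $U_n$ is bounded in $H^N$. After extraction, $U_n$ and $F_n$ converge weakly in $H^N$ and strongly in $H^{N-1}\subset H^1$. By \eqref{proj}, both sequences $(z_n\mp ik_n)U_n^\pm$ are bounded in $L^2$. Since $|z_n+ik_n|\ge\max(|z_n|,k_n)\to\infty$, the limit of $U_n^-$ is zero. The bound for the other sign gives a). In case b) we have $k_n\to\infty$, and we pass to the limit in $L^2$ in the equation \eqref{proj} for $U_n^+$.
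\end{proof}

\begin{proof}[Proof of Theorem \ref{res} $ii)$]
As $A_\ell$ has real coefficients, we may assume $\im z\ge0$. We claim that $\|U\|\le K\|(A_\ell-z)U\|_N$ for all $U\in\CD$ and all $(\ell,z)$ as in \eqref{bound}, provided $K$ is large. Otherwise there is a sequence as in Lemma \ref{limit} with $\|U_n\|=1$, $F_n\to0$, $\re z_n\le\nu$ and $z_n$ outside the discs. Then $\|f\|=1$. After a further extraction, $z_n-ik_n\to\zeta$ and $(B-\zeta)f=0$. By Lemma \ref{transport}, $\zeta=\zeta_j$ for some $\zeta_j<\nu$. So $z_n\in D^+_{\ell_n,j}$ for large $n$, which is a contradiction.

The claim shows that $z$ is not an eigenvalue, so $A_\ell-z$ is invertible by part $i)$. Together with \eqref{apriori}, it gives \eqref{bound} after increasing $K$.

Suppose now that, for some $j$ and some $\ell_n\to\infty$, the disc $D^+_{\ell_n,j}$ contains at least two eigenvalues counted with multiplicity. Triangularize $A_{\ell_n}$ on the sum of their generalized eigenspaces, in a basis which is orthogonal in $L^2$. This gives eigenvalues $z_n,\widetilde z_n\in D^+_{\ell_n,j}$, vectors $U_n,\widetilde U_n\in\CD$ and numbers $a_n$ with
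\[
(A_{\ell_n}-z_n)U_n=0,\qquad(A_{\ell_n}-\widetilde z_n)\widetilde U_n=a_nU_n,\qquad\langle U_n,\widetilde U_n\rangle=0 .
\]
We normalize them by $\|U_n\|=1$ and $\|\widetilde U_n\|+|a_n|=1$. By \eqref{apriori}, $U_n$ is bounded in $H^N$. The argument used for the claim, applied to normalized eigenvectors, shows that $z_n-ik_n$ and $\widetilde z_n-ik_n$ both tend to $\zeta_j$. By Lemma \ref{limit}, a subsequence satisfies $U_n\to fe_+$, $\widetilde U_n\to\widetilde fe_+$ and $a_n\to a$, with
\[
(B-\zeta_j)f=0,\qquad(B-\zeta_j)\widetilde f=af,\qquad\langle f,\widetilde f\rangle=0,\qquad\|f\|=\|\widetilde f\|+|a|=1 .
\]
Lemma \ref{transport} gives $a=0$ and $\widetilde f\in\C f$. Orthogonality then gives $\widetilde f=0$, which contradicts the normalization.
\end{proof}

\subsection{Eigenvalues in the closed left half-plane.}

\begin{proof}[Proof of Theorem \ref{res} $iii)$]
The eigenvector $U$ belongs to $C^1(I;\C^2)$. It is smooth in the interior of $I$, where $y+S$ is invertible. The first row of the equation shows that $U_1\ne0$. Since $e^{-z\tau}U$ solves \eqref{A}, the function $f=e^{zh}U_1$ of $x\in\R$ solves $(P_\ell+z^2)f=0$. It is bounded, and both $\partial_xf$ and $r\partial_x(f/r)$ are equal to $zyf+\CO(1-y^2)$. Integrating by parts with the first expression in \eqref{P}, we find, as $X\to+\infty$,
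\begin{equation}\label{ipp}
\int_{-X}^X\Big(|r\partial_x(f/r)|^2+\ell(\ell+1)V|f|^2+z^2|f|^2\Big)dx=z\big(|f(X)|^2+|f(-X)|^2\big)+o(1).
\end{equation}

If $\re z<0$, then $f$ decays exponentially by \eqref{h}. So \eqref{ipp} gives $z^2\in\,]-\infty,0]$, which is impossible.

If $z=i\lambda$ with $\lambda\in\R\setminus\{0\}$, the imaginary part of \eqref{ipp} shows that $f\to0$ at infinity. Hence so does $H=|\partial_xf|^2+\lambda^2|f|^2$. But the equation gives $|\partial_xH|\le C_{\ell,\lambda}(1-y^2)H$, and $\int(1-y^2)\,dx=|I|$ is finite. By Gronwall's lemma $f=0$, which is again impossible.

Thus $z=0$. Now \eqref{ipp} shows that $f/r$ is constant and $\ell=0$.
\end{proof}

\section{Proof of the main theorem}\label{s3}

The space $\Em$ is an orthogonal sum over spherical harmonics, and each summand is preserved by $\chi$ and $e^{-itL}$. We identify a summand of degree $\ell$ with a space $\Em_\ell$ of functions of $x$, and write $L_\ell$ for the restriction of $L$. By \eqref{P} and \eqref{norm},
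\[
\|u\|^2_{\Em_\ell}=\int_\R\Big(|u_2|^2+|r\partial_x(u_1/r)|^2+\ell(\ell+1)V|u_1|^2\Big)dx+\int_0^1|u_1|^2dx .
\]
Fix $R>1$ with $\supp\chi\subset\,]-R,R[$. By Poincar\'e's inequality this norm controls $\|u_1\|_{L^2(-R,R)}$, so multiplication by $\chi$ is bounded uniformly in $\ell$. The first integral is conserved by the evolution, and for $\ell\ge1$ it controls the second. For $\ell=0$ we bound the second by integrating $\partial_t\phi$ in time. Hence, for $t\ge0$,
\begin{equation}\label{trivial}
\|\chi e^{-itL_\ell}\chi\|_{\mathcal L(\Em_\ell)}\lesssim1\quad\text{for }\ell\ge1,\qquad\|\chi e^{-itL_0}\chi\|_{\mathcal L(\Em_0)}\lesssim1+t .
\end{equation}

By density, it is enough to consider $u\in C_0^\infty(\R)^2$. We write $\|u\|=\|u\|_{\Em_\ell}$ and $(\phi,\partial_t\phi)=e^{-itL_\ell}\chi u$. For $t\ge0$, the smooth function $\phi(t,\cdot)$ vanishes for $|x|\ge t+R$. Integrating $\partial_x(\phi/r)$ from the nearest of the points $\pm(t+R)$ and using the conservation of energy, we get
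\begin{equation}\label{sup}
|\phi(t,x)|\lesssim(t+R-|x|)^{1/2}\|u\|\qquad\text{for }t\ge0,\ |x|\le t+R .
\end{equation}

\subsection{Regularity after a finite time.}

The next result trades angular derivatives for radial ones. It is the reason why no radial derivative is lost in Theorem \ref{main}.

\begin{proposition}\label{smooth}
Let $T=R+|I|$. The function $U=(\phi,k^{-1}X_+\phi)$ of $(\tau,s)$ extends smoothly to $[T,+\infty[\,\times I$, and $\|U(T)\|_n\le C_nk^{2n+1}\|u\|$ for every $n\ge1$.
\end{proposition}

\begin{proof}
We treat $s\ge0$. The case $s\le0$ is the same with $x$ replaced by $-x$ and $s_+$ by $s_-$. Let $\kappa=y'(s_+)$. By \eqref{y}, $x+(2\kappa)^{-1}\ln(s_+-s)$ is smooth near $s_+$. Hence $s\mapsto\xi=e^{-2\kappa x}$ is a diffeomorphism from $]s_-,s_+]$ onto $[0,+\infty[$, and $q$ and $(1-y^2)/\xi$ are smooth functions of $\xi\ge0$. In the null coordinates
\[
a=t-x,\qquad b=e^{-\kappa(t+x)},
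\]
we have $\xi=be^{\kappa a}$ and the wave equation becomes
\begin{equation}\label{null}
\partial_a\partial_b\phi=\Phi\phi,\qquad\Phi=e^{\kappa a}\,\frac{1-y^2}{4\kappa\xi}\,(k^2+q).
\end{equation}
The function $\Phi$ is smooth on $\R_a\times[0,+\infty[_b$. On compact subsets, it is $\CO(k^2)$ together with each of its derivatives.

Fix $a_0>T$ and consider the rectangles
\[
\Sigma_1=[R,a_0]\,\times\,]0,e^{\kappa R}],\qquad\Sigma_2=[-R,a_0]\,\times\,]0,e^{-\kappa R}].
\]
On both we have $t\ge0$ and $-R\le t-|x|\le a_0$, so $|\phi|\lesssim\|u\|$ by \eqref{sup}. Moreover $\phi$ vanishes on the side $b=e^{\kappa R}$ of $\Sigma_1$ and on the side $a=-R$ of $\Sigma_2$, where $|x|=t+R$. Thus \eqref{null} gives
\[
\partial_a\phi=-\int_b^{e^{\kappa R}}(\Phi\phi)(a,\widetilde b)\,d\widetilde b\quad\text{on }\Sigma_1,\qquad
\partial_b\phi=\int_{-R}^a(\Phi\phi)(\widetilde a,b)\,d\widetilde a\quad\text{on }\Sigma_2 .
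\]
Differentiate the first formula in $a$ and the second in $b$. By induction on $n$, we get $|\partial_a^n\phi|\lesssim k^{2n}\|u\|$ on $\Sigma_1$ and $|\partial_b^n\phi|\lesssim k^{2n}\|u\|$ on $\Sigma_2$. The mixed derivatives satisfy $\partial_a^{i+1}\partial_b^{j+1}\phi=\partial_a^i\partial_b^j(\Phi\phi)$. By a second induction, every derivative of order $n$ is $\CO(k^{2n}\|u\|)$ on $\Sigma_1\cap\Sigma_2$. In particular $\phi$ extends smoothly to the closure of this rectangle.

Finally, $a=\tau-(x-h)$ and $b=\xi e^{-\kappa a}$ are smooth functions of $(\tau,s)\in[T,a_0]\times[0,s_+]$. By \eqref{h} we have $R\le a\le a_0$ there, and $\xi\le1$, so $(a,b)$ lies in that closure. Since $a_0$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Expansion on one spherical harmonic.}\label{s32}

Let $\mu>0$ be arbitrary and take $N$ from Theorem \ref{res}. Choose $\nu\in\,]\mu,\mu+1[$ different from the $\zeta_j$ and from the real parts of the eigenvalues of all the $A_\ell$. This excludes only countably many values. Then fix $\delta$ and $K$ as in Theorem \ref{res} $ii)$, and let $Z_\ell$ be the set of eigenvalues of $A_\ell$ in $\re z<\nu$. By Theorem \ref{res}:
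\begin{itemize}
\item $(A_\ell-z)^{-1}$ is bounded on the line $\re z=\nu$, uniformly in $\ell$;
\item $Z_\ell$ has a bounded number of elements, and they satisfy $\re z\ge0$ and $|z|\lesssim k$;
\item for $\ell\ge K$, they are simple eigenvalues and lie in distinct discs $D^\pm_{\ell,j}$.
\end{itemize}

By Proposition \ref{smooth}, $U$ is a classical solution of \eqref{A} in $H^N$ for $\tau\ge T$. Hence $U(T+\tau)=e^{-\tau A_\ell}U(T)$. Put $z_*=-C_0-2$ and $W=(A_\ell-z_*)^3U(T)$, so that
\[
\|W\|_N\lesssim k^3\|U(T)\|_{N+3}\lesssim k^{2N+10}\|u\| .
\]
For $\tau\ge0$, we have the Laplace inversion formula
\begin{equation}\label{laplace}
U(T+\tau)=\frac1{2\pi i}\int_{\re z=-C_0-1}e^{-\tau z}\,\frac{(A_\ell-z)^{-1}W}{(z-z_*)^3}\,dz ,
\end{equation}
with the line oriented upwards. Indeed, both sides are continuous and exponentially bounded. Their integrals against $e^{\zeta\tau}d\tau$ for $\re\zeta<z_*$ are both equal to $(A_\ell-\zeta)^{-1}U(T)$, as one sees by closing the contour to the left.

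By \eqref{bound}, we can move the line of integration to $\re z=\nu$. We obtain
\begin{equation}\label{expU}
U(T+\tau)=\sum_{z\in Z_\ell}e^{-z\tau}p_z(\tau)+Y(\tau),\qquad\|Y(\tau)\|_N+\|\partial_\tau Y(\tau)\|_N\lesssim e^{-\nu\tau}\|W\|_N ,
\end{equation}
where $-e^{-z\tau}p_z(\tau)$ is the residue of the integrand at $z$. Each $p_z$ is a polynomial in $\tau$ whose coefficients belong to $\CD$, depend linearly on $W$ and are $\CO(\|W\|_N)$ in $H^N$. The last bound is uniform in $\ell$. Indeed, only finitely many poles occur for $\ell<K$. For $\ell\ge K$ the pole is simple, so $p_z$ is constant, and Cauchy's formula on the boundary of the disc estimates it by means of \eqref{bound}. Note also that $\partial_\tau+A_\ell$ turns the integrand into a function which is holomorphic near $Z_\ell$. Thus $e^{-z\tau}p_z(\tau)$ solves \eqref{A}, and if $p_z\ne0$ its leading coefficient is an eigenvector of $A_\ell$ for the eigenvalue $z$.

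For $|x|\le R$ and $t\ge T+R$, we have $t-h(x)\ge T$. We can therefore insert \eqref{expU} in $\phi(t,x)=U_1(t-h(x),s(x))$ and differentiate once in $t$ or $x$. This costs at most a factor $k$. Since
\[
\|\chi v\|_{\Em_\ell}\lesssim\|\partial_xv_1\|_{L^2(-R,R)}+k\|v_1\|_{L^2(-R,R)}+\|v_2\|_{L^2(-R,R)},
\]
we get operators $\pi^\ell_{z,n}$ and $\rho_\ell(t)$ on $\Em_\ell$ such that
\begin{equation}\label{expl}
\begin{gathered}
\chi e^{-itL_\ell}\chi=\sum_{z\in Z_\ell}\sum_{n\ge0}e^{-zt}t^n\pi^\ell_{z,n}+\rho_\ell(t),\\
\|\pi^\ell_{z,n}\|\lesssim k^{2N+11},\qquad\|\rho_\ell(t)\|\lesssim k^{2N+11}e^{-\nu t}.
\end{gathered}
\end{equation}
The number of terms is bounded uniformly in $\ell$, and only $n=0$ occurs when $\ell\ge K$. For $0\le t\le T+R$ we define $\rho_\ell(t)$ by the first line, and its bound still holds by \eqref{trivial}.

\subsection{Summation over the spherical harmonics.}

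We prove part $(i)$ of Theorem \ref{main}. For $\im\lambda>0$, the restriction of $\widehat R_\chi(\lambda)$ to $\Em_\ell$ is
\[
i\int_0^\infty e^{it\lambda}\chi e^{-itL_\ell}\chi\,dt=-\sum_{z\in Z_\ell}\sum_{n\ge0}\frac{i^nn!\,\pi^\ell_{z,n}}{(\lambda+iz)^{n+1}}+i\int_0^\infty e^{it\lambda}\rho_\ell(t)\,dt .
\]
The last integral is holomorphic in $\im\lambda>-\nu$, so this formula gives the meromorphic extension to that half-plane. It shows that $\pi^\ell_{z,n}=0$ unless $-iz$ is a resonance. By \eqref{pi}, if $\im\lambda_j>-\nu$, the restriction of $\pi^\chi_{j,n}$ to $\Em_\ell$ is $\pi^\ell_{i\lambda_j,n}$, understood as $0$ when $i\lambda_j\notin Z_\ell$.

Take $\sigma=N+7$, so that $k^{2N+11}\langle\ell(\ell+1)\rangle^{-\sigma}\lesssim k^{-3}$. By \eqref{expl}, the sum \eqref{sum} is at most $C\sum_\ell k^{-3}$, which is finite. The restriction of $E_1(t)$ to $\Em_\ell$ consists of $\rho_\ell(t)$ and of the terms of \eqref{expl} with $\re z\ge\mu$. All of them are $\CO(k^{2N+11}e^{-\mu t})$. For $\ell\ge K$ this holds because $n=0$. For $\ell<K$ there are finitely many nonzero terms, and they have $\re z>\mu$ since no resonance lies on $\im\lambda=-\mu$. The orthogonality of the harmonics now gives \eqref{err1}.

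\subsection{The zero resonance and the decay of the local energy.}

We prove part $(ii)$. Apply Section \ref{s32} with $\mu=1$, and keep $\sigma=N+7$. There is $\eta\in\,]0,\nu[$ such that every nonzero element of $\bigcup_\ell Z_\ell$ has $\re z>\eta$. Indeed, the discs lie in $\re z>\Omega/4$, and Theorem \ref{res} $iii)$ applies to the finitely many eigenvalues with $\ell<K$. It also shows that $0\notin Z_\ell$ for $\ell\ge1$.

Let us compute the contribution of $z=0$ when $\ell=0$. By \eqref{expU} and Theorem \ref{res} $iii)$,
\[
\phi=\tau^m\big(c\,r+o(1)\big)\qquad\text{as }\tau\to+\infty,\text{ uniformly in }s\in I .
\]
Here $m=\deg p_0$ and $c\ne0$, or else $m=c=0$ if $z=0$ does not contribute. For $t\ge0$ and $\tau\le T$, the function $\phi$ is bounded by \eqref{h} and \eqref{sup}. So $\phi=\CO(\langle t\rangle^m)$ uniformly in $x$. Put $x=t\vartheta$ and note that $\tau/t\to1-|\vartheta|$ as $t\to+\infty$. As $\phi$ vanishes for $|\vartheta|\ge1+R/t$, dominated convergence gives
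\[
\lim_{t\to+\infty}\frac1{t^{m+1}}\int_\R r\phi(t,x)\,dx=c\,(r_-^2+r_+^2)\int_0^1(1-\vartheta)^m\,d\vartheta=c\,\frac{r_-^2+r_+^2}{m+1}.
\]
On the other hand $P_0r=0$, so $\int r\phi\,dx$ is an affine function of $t$ with slope $\int r\chi u_2\,dx$. Hence $m=0$ and $c=(r_-^2+r_+^2)^{-1}\int r\chi u_2\,dx$. The contribution of $z=0$ to \eqref{expl} is thus $u\mapsto(c\,r\chi,0)$. Since the projection on the harmonic $\ell=0$ is $(4\pi)^{-1}\int_{\Sp^2}\cdot\;d\omega$, this is the main term of \eqref{exp2}.

Let $E_{2,\ell}(t)$ be the restriction of $E_2(t)$ to $\Em_\ell$. By \eqref{expl} and \eqref{trivial},
\[
\|E_{2,\ell}(t)\|\lesssim\langle\ell(\ell+1)\rangle^\sigma e^{-\eta t}\quad\text{for }\ell\ge0,\qquad\|E_{2,\ell}(t)\|\lesssim1\quad\text{for }\ell\ge1 .
\]
Put $\varepsilon=\eta/(\sigma+1)$, which does not depend on $g$. If $\ell(\ell+1)<e^{\varepsilon t}$, the first bound is $\CO(e^{-\varepsilon t})$. Moreover $e^{-\varepsilon t}\lesssim g(e^{\varepsilon t})$ and $g(\ell(\ell+1))\le g(0)$. If $\ell(\ell+1)\ge e^{\varepsilon t}$, the second bound applies and $g(\ell(\ell+1))\le g(e^{\varepsilon t})$. In both cases
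\[
\|E_{2,\ell}(t)\|\lesssim\frac{g(e^{\varepsilon t})}{g(\ell(\ell+1))}.
\]
By orthogonality this gives \eqref{err2}, and Theorem \ref{main} is proved. \qed

\end{document}
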